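\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{epigraph}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\toto}{\rightrightarrows}

\begin{document}
\title[Symplectic groupoids and global reversibility]{Symplectic groupoids
and global reversibility of discrete Lagrangian dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marrero, Mart\'in de Diego, and Stern proved that the source map of a
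symplectic groupoid restricts to a local diffeomorphism on a Lagrangian
submanifold exactly when the target map does. We study when the word
``local'' can be removed. For a source-simply connected groupoid, it can be
removed if and only if every Hamiltonian vector field on the base is
complete, and this happens if and only if no symplectic leaf contains a ray
tending to infinity. The same criterion holds in an arbitrary symplectic
groupoid for Lagrangian sections homotopic to the identity. For the
cotangent groupoid of a source-connected Lie groupoid $G$, the global
statement holds precisely when $G$ is a bundle of Lie groups with compact
Lie algebras. We also sharpen the local theorem to an identity between the
two Jacobians, which needs no regularity assumption.
\end{abstract}

\maketitle

\section{Introduction}

\setlength{\epigraphwidth}{.6\textwidth}
\epigraph{For which Poisson manifolds is the set of complete functions
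closed under addition? (Hint: when are all functions complete?)}{Bursztyn
and Weinstein, \emph{Poisson geometry and Morita equivalence} \cite{BuWe}}

A Lagrangian submanifold $\Sigma$ of a symplectic groupoid $\Gamma\toto P$
defines a discrete dynamical system on $P$, in which each $g\in\Sigma$ is a
step from its source $\alpha(g)$ to its target $\beta(g)$. Marrero,
Mart\'in de Diego, and Stern \cite[Theorem 2.16]{MMS} proved that
$\alpha|_\Sigma$ is a local diffeomorphism if and only if $\beta|_\Sigma$
is. Let us call $\Gamma$ \emph{globally reversible} if, for every
Lagrangian submanifold $\Sigma\subset\Gamma$,
\begin{equation*}
  \alpha|_\Sigma\colon\Sigma\to P \text{ is a diffeomorphism}
  \quad\Longleftrightarrow\quad
  \beta|_\Sigma\colon\Sigma\to P \text{ is a diffeomorphism}.
\end{equation*}
This article strengthens the theorem of \cite{MMS} in two ways. The main
one is that \emph{a source-simply connected symplectic groupoid is globally
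reversible if and only if every Hamiltonian vector field on its base is
complete}. Every integrable Poisson manifold is the base of such a
groupoid, and the criterion also holds for all the source-connected
cotangent groupoids of discrete mechanics. The other is local: the
Jacobians of $\alpha|_\Sigma$ and $\beta|_\Sigma$ differ by a positive
factor which does not depend on $\Sigma$.

We first describe the earlier work, and then outline the results in more
detail.

\subsection{Background}
A discrete Lagrangian $L\colon Q\times Q\to\R$ has two discrete Legendre
transformations with values in $T^*Q$,
\begin{equation*}
  \F^-L(q_0,q_1)=-\partial_0L(q_0,q_1),\qquad
  \F^+L(q_0,q_1)=\partial_1L(q_0,q_1).
\end{equation*}
It is \emph{regular} if both are local diffeomorphisms, and
\emph{hyperregular} if both are diffeomorphisms. One inverts $\F^-L$ to
step forward in time, and $\F^+L$ to step backward. Weinstein
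\cite{We96} replaced $Q\times Q$ by a Lie groupoid $G$, and Marrero,
Mart\'in de Diego, and Mart\'inez \cite[Theorem 4.13]{MMM} showed that, in
this setting, regularity can be tested on either transformation. The
theorem of \cite{MMS} extends this to all Lagrangian submanifolds of
symplectic groupoids. In particular, it applies to a \emph{discrete
constrained Lagrangian system} $(G,N,L)$, where $L$ is a function on a
submanifold $N\subset G$. There, $\F^-L$ and $\F^+L$ are the restrictions
of the source and target of $T^*G\toto A^*G$ to
\begin{equation*}
  \Sigma_L=\{\mu\in T^*_gG \mid g\in N,\ \mu|_{T_gN}=\mathrm{d}L(g)\}.
\end{equation*}
Lagrangian bisections are now a standard tool for constructing Poisson
integrators; see \cite{Ge} for the original idea and
\cite{Co,CMV,BMM,CIM} for recent developments.

The theorem is sometimes quoted with ``local'' in parentheses
(\cite[\S1.2]{MMS}, \cite[Theorem 7.1]{BMM}). Its proof, however, takes
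place in a single tangent space, and the statement without this word is
false. For $L(q_0,q_1)=-e^{q_0}q_1$ on $\R\times\R$, the map
$\F^-L=(q_0,e^{q_0}q_1)$ is a diffeomorphism, while
$\F^+L=(q_1,-e^{q_0})$ is not onto. We know of no earlier criterion for
the global statement.

Two bodies of work are close to ours. On the negative side, Tang
\cite{Ta}, Stratmann \cite{St}, and Karshon and Tang \cite{KaTa} showed
how to remove a properly embedded ray from a symplectic manifold without
changing it up to symplectomorphism. Their results imply that the pair
groupoid of a connected noncompact symplectic manifold is not globally
reversible. Like Stratmann, we use Hamiltonian diffeomorphisms that
stabilize on larger and larger sets. On the positive side, it is well
known that complete Poisson maps have lifting properties along symplectic
leaves \cite{CaWe,BuWe}, and we use one such property.

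\subsection{Organization of the paper}
In Section~\ref{sec:local}, we fix conventions and prove the Jacobian
identity, Theorem~\ref{thm:jacobian}. In Section~\ref{sec:complete}, we
study rays that tend to infinity inside a symplectic leaf. Any such ray
gives a Lagrangian section which is not a bisection, and such rays are
absent exactly when all Hamiltonian vector fields are complete.

Section~\ref{sec:global} contains the main result,
Theorem~\ref{thm:main}. Besides the criterion stated above, it treats
finite coverings, and it has a version for arbitrary symplectic groupoids.
Theorem~\ref{thm:compact} gives further cases in which the source fibers
need not be simply connected. We do not know whether connected source
fibers always suffice; this question is stated in
Section~\ref{sec:conclusion}.

In Section~\ref{sec:examples}, we classify the globally reversible
source-connected cotangent groupoids, and we give explicit irreversible
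discrete Lagrangians. Appendix~\ref{app} collects the facts about
Hamiltonian bisections that are used along the way.

\section{Lagrangian submanifolds and their Jacobians}
\label{sec:local}

\subsection{Symplectic groupoids and Lagrangian sections}
As in \cite{MMS}, the product $gh$ is defined when $\beta(g)=\alpha(h)$,
and $\epsilon$ denotes the identity section. Manifolds are second
countable and Hausdorff, except that $\Gamma$ and its submanifolds may be
non-Hausdorff; the base and the source fibers are always Hausdorff. A
groupoid is \emph{source-connected} if its source fibers are connected,
and \emph{source-simply connected} if they are also simply connected.
``Leaf'' means symplectic leaf, with its own manifold topology. We use the
following standard facts about a symplectic groupoid
$(\Gamma,\omega)\toto P$ (see \cite{CDW,Mac,CFM}).

\begin{itemize}
\item[(S1)] If $\dim P=d$, then $\dim\Gamma=2d$ and
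  $(\ker T\alpha)^\omega=\ker T\beta$. We have $\epsilon^*\omega=0$, the
  multiplication $m$ satisfies
  $m^*\omega=\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega$, and inversion
  is anti-symplectic.
\item[(S2)] The base has a unique Poisson structure for which $\beta$ is
  Poisson. For $f\in C^\infty(P)$, the Hamiltonian vector field
  $X_{f\circ\beta}$ is left-invariant and $\beta$-related to $X_f$, and it
  is complete if $X_f$ is. These vector fields span $\ker T\alpha$.
\item[(S3)] If $\alpha$ and $\beta$ both restrict to open embeddings on a
  Lagrangian submanifold $B$, then $\beta\circ(\alpha|_B)^{-1}$ is a
  Poisson map.
\item[(S4)] If $\Gamma$ is source-connected, its orbits are the leaves of
  $P$. For a leaf $S$, the set $\Gamma_S=\alpha^{-1}(S)=\beta^{-1}(S)$,
  regarded as the pullback of $\alpha$ along $S\to P$, is a transitive Lie
  groupoid over $S$, and $\alpha\colon\Gamma_S\to S$ is a fiber bundle.
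\item[(S5)] In general, the identity components of the source fibers form
  an open source-connected subgroupoid $\Gamma^0\toto P$.
\end{itemize}

\begin{definition}
A \emph{Lagrangian section} is a smooth map $\sigma\colon P\to\Gamma$ with
$\alpha\circ\sigma=\id$ and $\sigma^*\omega=0$. Its \emph{flow map} is
$\phi_\sigma=\beta\circ\sigma$, and $\sigma$ is a \emph{bisection} if
$\phi_\sigma$ is a diffeomorphism. We say that $\sigma$ is \emph{homotopic
to the identity} if it is homotopic to $\epsilon$ through continuous
sections of $\alpha$, which need not be Lagrangian.
\end{definition}

The images of Lagrangian sections are exactly the Lagrangian submanifolds
on which $\alpha$ is a diffeomorphism. Inversion exchanges $\alpha$ and
$\beta$, and it takes Lagrangian submanifolds to Lagrangian submanifolds.
Hence $\Gamma$ is globally reversible if and only if every Lagrangian
section is a bisection.

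Sections are multiplied by the rule
\begin{equation}\label{eqn:product}
  (\sigma\tau)(x)=\sigma(x)\,\tau\bigl(\phi_\sigma(x)\bigr),
  \qquad\text{so that}\qquad
  \phi_{\sigma\tau}=\phi_\tau\circ\phi_\sigma .
\end{equation}
By (S1), a product of Lagrangian sections is Lagrangian.

\subsection{The Jacobian identity}
A positive smooth density on $P$ is \emph{invariant} if it is preserved by
all Hamiltonian vector fields, and $P$ is \emph{unimodular} if it has such
a density.

\begin{theorem}\label{thm:jacobian}
Let $\Gamma\toto P$ be a symplectic groupoid, and let $\nu$ be a positive
smooth density on $P$. There is a smooth function
$\Delta\colon\Gamma\to(0,\infty)$ such that every Lagrangian submanifold
$\Sigma\subset\Gamma$ satisfies
\begin{equation}\label{eqn:jacobian}
  (\beta|_\Sigma)^*\nu=\Delta\cdot(\alpha|_\Sigma)^*\nu .
\end{equation}
If $\Gamma$ is source-connected and $\nu$ is invariant, then $\Delta=1$.
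\end{theorem}

\begin{proof}
Fix $g\in\Gamma$ and a basis $v_1,\dots,v_d$ of $V=\ker T_g\alpha$. For a
$d$-tuple $w=(w_1,\dots,w_d)$ in $T_g\Gamma$, put
\begin{equation*}
  A(w)=\frac1{d!}\bigl|\omega^d(v_1,\dots,v_d,w_1,\dots,w_d)\bigr|,
  \qquad B(w)=\bigl|\det\bigl(\omega(v_i,w_j)\bigr)\bigr| .
\end{equation*}
Then $A$ defines a nonzero density on $T_g\Gamma/V$, and $B$ defines a
nonzero density on $T_g\Gamma/V^\omega$. Since $V^\omega=\ker T_g\beta$,
we have $A=c_1\alpha^*\nu$ and $B=c_2\beta^*\nu$ with $c_1,c_2>0$. The
ratio $\Delta(g)=c_1/c_2$ does not depend on the basis, and a local frame
of $\ker T\alpha$ shows that it is smooth.

Now let $w$ be a basis of $T_g\Sigma$. The matrix of $\omega$ on
$(v_1,\dots,v_d,w_1,\dots,w_d)$ has a zero lower right block, so its
determinant is $B(w)^2$. This determinant is also the square of the
Pfaffian, which is $A(w)^2$. Thus $A(w)=B(w)$, and this is
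\eqref{eqn:jacobian}.

If $\Gamma$ is source-connected, then by Lemma~\ref{lem:ham} each $g$ lies
on a Lagrangian bisection whose flow map is a composition of Hamiltonian
flows. If $\nu$ is invariant, this map preserves $\nu$, and
\eqref{eqn:jacobian} for this bisection gives $\Delta(g)=1$.
\end{proof}

\begin{remark}
Comparing the zeros of the two sides of \eqref{eqn:jacobian} recovers the
theorem of \cite{MMS}. For canonical relations between symplectic
manifolds of equal dimension, the equality of the two Jacobians is
classical. In general, $\Delta$ plays the role of the modular character
of $\Gamma$; compare \cite{We97,CaFe}.
\end{remark}

In the unimodular case, successors and predecessors are therefore equally
numerous on average, however singular $\Sigma$ may be.

\begin{corollary}\label{cor:count}
If $\Gamma$ is source-connected and $\nu$ is invariant, then every
Lagrangian submanifold $\Sigma$ satisfies
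\begin{equation*}
  \int_P\#(\alpha|_\Sigma)^{-1}(x)\;\nu
  =\int_P\#(\beta|_\Sigma)^{-1}(x)\;\nu \quad\text{in }[0,\infty].
\end{equation*}
\end{corollary}

\begin{proof}
Integrate \eqref{eqn:jacobian} over $\Sigma$ and apply the area formula.
\end{proof}

\section{Complete Poisson manifolds}
\label{sec:complete}

\subsection{Escaping rays}
The Poisson manifolds in this section need not be integrable.

\begin{definition}
A Poisson manifold $P$ is \emph{complete} if $X_f$ is complete for every
$f\in C^\infty(P)$. An \emph{escaping ray} is a continuous map $c$ from
$[0,\infty)$ to a leaf, which is proper as a map to $P$.
\end{definition}

\begin{theorem}\label{thm:excision}
Let $c$ be an escaping ray in $P$, and let $U$ be an open neighborhood of
its image. Then there is an injective Poisson local diffeomorphism
$\phi\colon P\to P$ which maps every leaf into itself, is the identity
outside $U$, and omits the point $c(0)$.

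If $\Gamma\toto P$ is any symplectic groupoid, then $\phi$ is the flow map
of a Lagrangian section $\sigma$ which is homotopic to the identity and
equals $\epsilon$ outside $U$.
\end{theorem}

\begin{proof}
Choose a proper continuous function $h\colon P\to[0,\infty)$. For $n\ge1$,
put
\begin{equation*}
  m_n=\min_{n-1\le t\le n}h(c(t)),\qquad
  U_n=\{x\in U\mid h(x)>m_n-1\}.
\end{equation*}
Since $c$ is proper, $m_n\to\infty$, so each compact set meets only
finitely many $U_n$. The path $c|_{[n-1,n]}$ lies in $U_n$. By
Lemma~\ref{lem:transitive}, there is a composition $\psi_n$ of time-one
flows of Hamiltonians in $C_c^\infty(U_n)$ with $\psi_n(c(n))=c(n-1)$. Let
\begin{equation*}
  \phi_n=\psi_1\circ\dots\circ\psi_n,
  \qquad\text{so that}\qquad \phi_n(c(n))=c(0).
\end{equation*}
We have $\phi_n=\phi_{n-1}$ outside $U_n$, so this sequence is eventually
constant on each compact set. Its limit $\phi$ is therefore an injective
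Poisson local diffeomorphism which maps each leaf into itself and is the
identity outside $U$. If $\phi(x)=c(0)$, then $\phi_n(x)=\phi_n(c(n))$ for
all large $n$. This gives $x=c(n)$ for all large $n$, which contradicts
properness.

For the second statement, Lemma~\ref{lem:ham} provides a Lagrangian
bisection $\tau_n$ with flow map $\psi_n$. It also provides a homotopy
from $\epsilon$ to $\tau_n$ through sections equal to $\epsilon$ outside
$U_n$. Set $\sigma_0=\epsilon$ and $\sigma_n=\tau_n\sigma_{n-1}$. By
\eqref{eqn:product}, the flow map of $\sigma_n$ is $\phi_n$, and there is
a homotopy from $\sigma_{n-1}$ to $\sigma_n$ which is stationary outside
$U_n$. Thus $\sigma_n$ is eventually constant on each compact set, and its
limit $\sigma$ is a Lagrangian section with flow map $\phi$. Finally, run
the $n$th homotopy during the time interval $[1-\frac1n,1-\frac1{n+1}]$.
On each compact set the result is stationary for times near $1$, so it
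extends to a homotopy from $\epsilon$ to $\sigma$.
\end{proof}

\begin{remark}
Replacing $c$ by a tail, we may take $U$ disjoint from a given compact
set. If $\tau$ is any Lagrangian bisection, then $\sigma\tau$ agrees with
$\tau$ on that set but is not a bisection. So, in the presence of an
escaping ray, reversibility cannot be verified on a compact part of phase
space.
\end{remark}

\begin{corollary}\label{cor:complete}
A Poisson manifold is complete if and only if it has no escaping ray.
\end{corollary}

\begin{proof}
If $P$ is not complete, then some Hamiltonian vector field has a maximal
forward trajectory defined on a bounded interval $[0,T)$. This trajectory
lies in a leaf and eventually stays outside every compact set. After
reparametrization, it is an escaping ray.

Conversely, suppose that $P$ is complete and has an escaping ray $c$, and
take $\phi$ from Theorem~\ref{thm:excision}. For each $f$, the vector
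field $X_{f\circ\phi}$ is complete and $\phi$-related to $X_f$, so the
flow of $X_f$ preserves $\phi(P)$. By Lemma~\ref{lem:transitive},
$\phi(P)$ is a union of leaves. But it contains $\phi(c(0))$ and omits
$c(0)$, and these points lie in the same leaf.
\end{proof}

\subsection{Lifting paths along leaves}
The next lemma is a form of the lifting property of complete Poisson maps
mentioned in the introduction.

\begin{lemma}\label{lem:lifting}
Let $b\colon M\to P$ be a Poisson local diffeomorphism, where $M$ has no
escaping ray. Then $b$ restricts to a covering map from each leaf of $M$
onto a leaf of $P$.
\end{lemma}

\begin{proof}
Each leaf $C$ of $M$ is mapped by a local diffeomorphism into a leaf $S$
of $P$. A local diffeomorphism of connected manifolds is a covering if it
has the path lifting property. So let $\gamma\colon[0,1]\to S$ be a path,
and suppose that a maximal lift $\tilde\gamma$ to $C$ is defined only on
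$[0,T)$, with $T\le1$. Since $M$ has no escaping ray, there are times
$t_j\to T$ such that $\tilde\gamma(t_j)$ converges in $M$ to a point $z$.
Then $b(z)=\gamma(T)$.

Choose a neighborhood $W$ of $z$ in $M$ on which $b$ is an open embedding.
For large $j$, we have $\tilde\gamma(t_j)\in W$ and
$\gamma([t_j,T])\subset b(W)$. By uniqueness of lifts, $\tilde\gamma$
agrees on $[t_j,T)$ with $(b|_W)^{-1}\circ\gamma$. The latter path is
defined on $[t_j,T]$, and it is a path in a leaf, because $(b|_W)^{-1}$ is
a Poisson diffeomorphism. This contradicts maximality.
\end{proof}

\section{Global reversibility}
\label{sec:global}

\subsection{Counting predecessors}
Suppose that $\Gamma$ is source-connected, and let $x$ be a point of a
leaf $S$. The source and target induce homomorphisms
\begin{equation*}
  \alpha_*,\beta_*\colon\pi_1(\Gamma_S,\epsilon(x))\to\pi_1(S,x),
\end{equation*}
and $\epsilon_*$ is a right inverse of both. Hence
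\begin{equation*}
  K_S=\beta_*(\ker\alpha_*)
\end{equation*}
is a normal subgroup of $\pi_1(S,x)$. Up to isomorphism, it does not
depend on $x$. By the homotopy sequence of the bundle in (S4), $K_S$ is
the image of the fundamental group of the source fiber $\alpha^{-1}(x)$.
In particular, it is trivial if $\Gamma$ is source-simply connected. For
every $\gamma\in\pi_1(\Gamma_S,\epsilon(x))$, the element
$\gamma\,(\epsilon_*\alpha_*\gamma)^{-1}$ lies in $\ker\alpha_*$. Applying
$\beta_*$ gives
\begin{equation}\label{eqn:congruence}
  \beta_*\gamma\equiv\alpha_*\gamma \pmod{K_S}.
\end{equation}

In what follows, the volume of a leaf is its symplectic volume, and a
point has volume $1$.

\begin{proposition}\label{prop:count}
Let $\Gamma\toto P$ be a source-connected symplectic groupoid, where $P$
has no escaping ray. Let $\Sigma$ be a Lagrangian submanifold such that
$a=\alpha|_\Sigma$ is a $k$-sheeted covering of $P$, with $1\le k<\infty$,
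and put $b=\beta|_\Sigma$.
\begin{enumerate}
\item There is a Poisson structure on $\Sigma$ for which $a$ and $b$ are
  Poisson local diffeomorphisms. They restrict, on each leaf $C$ of
  $\Sigma$, to coverings $a,b\colon C\to S$ of the same leaf of $P$. In
  particular, $b$ is onto.
\item If a leaf $S$ has finite volume, or if $K_S$ is finite, then every
  point of $S$ has exactly $k$ preimages under $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
As a covering space of $P$, the manifold $\Sigma$ is Hausdorff. By
Theorem~\ref{thm:jacobian}, $b$ is a local diffeomorphism. By (S3), the
pullbacks of the Poisson structure under $a$ and $b$ agree. Since $a$ is
proper, it would take an escaping ray in $\Sigma$ to one in $P$. Hence
$\Sigma$ has no escaping ray, and Lemma~\ref{lem:lifting} applies to both
$a$ and $b$. By (S4), the leaves $a(C)$ and $b(C)$ coincide. This proves
(1).

For (2), note that $a^{-1}(S)=b^{-1}(S)$ is a union of leaves $C$, and
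that the degrees of the coverings $a|_C$ add up to $k$. It therefore
suffices to prove that $\deg(a|_C)=\deg(b|_C)$. Both coverings are local
symplectomorphisms, so
\begin{equation*}
  \deg(a|_C)\vol S=\vol C=\deg(b|_C)\vol S .
\end{equation*}
This settles the case of finite volume.

Suppose instead that $K=K_S$ is finite. Write $\Pi=\pi_1(S,x)$ and
$H=\pi_1(C,z)$ for some $z\in C$. The inclusion $C\to\Gamma_S$, together
with a path in the connected manifold $\Gamma_S$ from $\epsilon(x)$ to
$z$, induces $j\colon H\to\pi_1(\Gamma_S,\epsilon(x))$. Up to change of
base point, $u=\alpha_*j$ and $v=\beta_*j$ are the homomorphisms induced
by the two coverings. Thus they are injective, and
\begin{equation*}
  \deg(a|_C)=[\Pi:u(H)],\qquad \deg(b|_C)=[\Pi:v(H)].
\end{equation*}
By \eqref{eqn:congruence}, $u$ and $v$ induce the same homomorphism
$H\to\Pi/K$. Denote its kernel by $H_0$ and its image by $\overline H$.
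Then $K\cap u(H)=u(H_0)$ has $|H_0|$ elements, and so
\begin{equation*}
  [\Pi:u(H)]=[\Pi/K:\overline H]\,[K:K\cap u(H)]
  =[\Pi/K:\overline H]\,\frac{|K|}{|H_0|}.
\end{equation*}
The same computation gives the same value for $[\Pi:v(H)]$.
\end{proof}

\subsection{The main theorem}
We can now combine the obstruction of Section~\ref{sec:complete} with this
count.

\begin{theorem}\label{thm:main}
For any symplectic groupoid $\Gamma\toto P$, the following are equivalent:
\begin{itemize}
\item[(a)] every Hamiltonian vector field on $P$ is complete;
\item[(b)] $P$ has no escaping ray;
\item[(c)] every Lagrangian section which is homotopic to the identity is
  a bisection.
\end{itemize}
If $\Gamma$ is source-connected, they are also equivalent to:
\begin{itemize}
\item[(d)] the flow map of every Lagrangian section is onto.
\end{itemize}
Suppose that $\Gamma$ is source-simply connected or, more generally, that
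it is source-connected and each leaf $S$ has finite volume or finite
$K_S$. Then they are also equivalent to each of the following:
\begin{itemize}
\item[(e)] $\Gamma$ is globally reversible;
\item[(f)] for every Lagrangian submanifold $\Sigma$ and every integer
  $k\ge1$, the map $\alpha|_\Sigma$ is a $k$-sheeted covering of $P$ if
  and only if $\beta|_\Sigma$ is.
\end{itemize}
Each of \textup{(d)--(f)} implies \textup{(a)} with no hypothesis on
$\Gamma$.
\end{theorem}

\begin{proof}
Conditions (a) and (b) are equivalent by Corollary~\ref{cor:complete}. If
(b) fails, then the section of Theorem~\ref{thm:excision} violates each of
(c)--(f). Assume from now on that (b) holds.

To prove (c), let $\sigma_s$ be a homotopy of sections from $\epsilon$ to
a Lagrangian section $\sigma$. It takes values in $\Gamma^0$, so we may
assume that $\Gamma$ is source-connected. By
Proposition~\ref{prop:count}(1) with $k=1$, the local diffeomorphism
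$\phi_\sigma$ restricts to a covering $S\to S$ on each leaf. The homotopy
restricts to a continuous map $[0,1]\times S\to\Gamma_S$. Composing with
$\beta$, we see that this covering is homotopic to the identity of $S$. It
is therefore surjective on fundamental groups, and so it has one sheet.
Hence $\phi_\sigma$ is bijective, and is a diffeomorphism.

Statement (d) is contained in Proposition~\ref{prop:count}(1).

To prove (f), suppose that $\alpha|_\Sigma$ is a $k$-sheeted covering. By
Proposition~\ref{prop:count}, $\beta|_\Sigma$ is a local diffeomorphism
from a Hausdorff manifold, and all its fibers have exactly $k$ points.
Such a map is a covering: near any point, it has $k$ local inverses with
disjoint images, and these account for all preimages. The converse follows
by applying this to $\Sigma^{-1}$. Finally, (e) is the case $k=1$ of (f).
\end{proof}

\begin{corollary}
A source-connected symplectic groupoid over a connected symplectic
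manifold $P$ is globally reversible if and only if $P$ is compact.
\end{corollary}

\begin{proof}
If $P$ is compact, then it is complete and its only leaf has finite
volume. Otherwise, $P$ contains a proper ray, which is an escaping ray.
\end{proof}

\subsection{Compact bases}
Over a compact base, a condition on a single leaf is enough. Fix a
Riemannian metric on $P$, and give each leaf $S$ the induced Riemannian
distance $d_S$. Let $B_r\subset S$ be the ball of radius $r$ about a fixed
point. We say that $S$ has \emph{subexponential growth} if the symplectic
volumes of these balls satisfy
\begin{equation*}
  \liminf_{r\to\infty}\frac{\log\vol B_r}{r}=0 .
\end{equation*}
This includes all leaves of finite volume, and in particular the zeros of
the Poisson tensor. The growth argument below is in the spirit of Plante
\cite{Pl}.

\begin{theorem}\label{thm:compact}
Let $\Gamma$ be a source-connected symplectic groupoid over a compact
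connected manifold $P$. Then \textup{(e)} and \textup{(f)} of
Theorem~\ref{thm:main} hold in each of the following cases:
\begin{enumerate}
\item $P$ is unimodular;
\item some leaf $S$ has finite $K_S$;
\item some leaf $S$ has subexponential growth.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $a=\alpha|_\Sigma$ is a $k$-sheeted covering. Then $\Sigma$
is compact and Hausdorff, so the local diffeomorphism $b=\beta|_\Sigma$ is
a covering, with $l$ sheets, say. By the symmetry under inversion, it
suffices to show that $l=k$. This follows from Corollary~\ref{cor:count}
in case (1), and from Proposition~\ref{prop:count}(2) in case (2).

In case (3), let $\delta(g)$ be the distance from $\alpha(g)$ to
$\beta(g)$ in their common leaf. For a map $E$ as in
Lemma~\ref{lem:ham}(2), we have
\begin{equation*}
  \delta\bigl(E(x,t)\bigr)\le\sum_i|t_i|\,\sup_P|X_{f_i}| .
\end{equation*}
By that lemma, $\delta$ is therefore locally bounded on $\Gamma$. Choose
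$R>0$ with $\delta\le R$ on $\Sigma$. Then
$b^{-1}(B_r)\subset a^{-1}(B_{r+R})$, and likewise with $a$ and $b$
exchanged. Taking volumes in the leaves of $\Sigma$ over $S$, we obtain
\begin{equation*}
  l\vol B_r\le k\vol B_{r+R},\qquad k\vol B_r\le l\vol B_{r+R}.
\end{equation*}
Thus $\vol B_{1+nR}\ge\lambda^n\vol B_1$, where $\lambda=\max(k/l,l/k)$.
Subexponential growth forces $\lambda=1$.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Cotangent groupoids}
A Lie algebra is \emph{compact} if it is the direct sum of its center and
a compact semisimple Lie algebra. No simple connectivity is needed in the
following classification.

\begin{theorem}\label{thm:cotangent}
Let $G\toto Q$ be a source-connected Lie groupoid. Then $T^*G\toto A^*G$
is globally reversible if and only if the anchor $\rho$ of $AG$ vanishes
and every Lie algebra $A_qG$ is compact, that is, if and only if $G$ is a
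bundle of Lie groups with compact Lie algebras.
\end{theorem}

\begin{proof}
Suppose that $\rho\ne0$ at $q$, and choose $f\in C^\infty(Q)$ with
$\rho^*\mathrm{d}f(q)\ne0$. The Hamiltonian flow of the pullback of $f$ to
$A^*G$ acts on $A_q^*G$ by $p\mapsto p\pm t\rho^*\mathrm{d}f(q)$. This
gives an escaping ray, so $T^*G$ is not globally reversible.

Now let $\rho=0$. The leaves are then the coadjoint orbits in the duals of
the Lie algebras $\mathfrak g=A_qG$. If all these Lie algebras are
compact, then so are the leaves. Hence the leaves have finite volume and
contain no escaping ray. The source fibers of $T^*G$ are affine bundles
over those of $G$, so they are connected, and Theorem~\ref{thm:main} gives
global reversibility.

Conversely, suppose that $\mathfrak g^*$ has no escaping ray. If some
$\ad_\xi$ had an eigenvalue off the imaginary axis, or a nontrivial Jordan
block, then the real Jordan form would give $\mu\in\mathfrak g^*$ with
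$|\exp(t\ad_\xi^*)\mu|\to\infty$ as $t\to+\infty$ or as $t\to-\infty$.
Hence each $\ad_\xi$ is diagonalizable over $\mathbb C$ with imaginary
eigenvalues. It follows that $\operatorname{tr}(\ad_\xi^2)\le0$, with
equality only for $\xi$ in the center $\mathfrak z$. Since $\ad_\xi$
vanishes on $\mathfrak z$, the Killing form of $\mathfrak g/\mathfrak z$
is negative definite. Thus $\mathfrak g/\mathfrak z$ is compact
semisimple, and $\mathfrak g$ is compact by Levi's theorem.
\end{proof}

For instance, a discrete constrained Lagrangian system on
$\operatorname{SO}(3)$ is hyperregular as soon as one of its Legendre
transformations is a diffeomorphism, while $T^*\operatorname{SE}(3)$ is
not globally reversible.

\begin{example}
Source-connectedness cannot be omitted from
Theorem~\ref{thm:main}(d)--(f). Let
$G=\{(q,n)\in(0,\infty)\times\mathbb Z\mid q+n>0\}$, where $(q,n)$ is an
arrow from $q$ to $q+n$. Then $A^*G=(0,\infty)$ has the zero bracket, so
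it is complete. For $N=\{n=1\}$ and $L=0$, the Legendre transformations
are $q\mapsto q$ and $q\mapsto q+1$.
\end{example}

\subsection{Irreversible discrete Lagrangians}
The submanifolds produced by Theorem~\ref{thm:excision} need not have the
form $\Sigma_L$. Here are some that do.

\begin{example}
Given a local diffeomorphism $f\colon\R^n\to\R^n$, take
$L(q_0,q_1)=-\langle f(q_0),q_1\rangle$. Then
\begin{equation*}
  \F^-L=\bigl(q_0,Df(q_0)^{\mathsf T}q_1\bigr),\qquad
  \F^+L=\bigl(q_1,-f(q_0)\bigr).
\end{equation*}
The first map is always a diffeomorphism. If $f$ is the complex
exponential on $\R^2$, then the second is neither injective nor
surjective.
\end{example}

\begin{example}
Let $G$ be the affine group, with product $(s,y)(s',y')=(s+s',y+e^sy')$,
and take $L=y\sinh s$. Differentiating along the right-invariant frame
$(\partial_s+y\partial_y,\partial_y)$ and the left-invariant frame
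$(\partial_s,e^s\partial_y)$ gives
\begin{equation*}
  \F^-L=(ye^s,\sinh s),\qquad
  \F^+L=\bigl(y\cosh s,\tfrac12(e^{2s}-1)\bigr).
\end{equation*}
The first map is a diffeomorphism, and the image of the second is a
half-plane.
\end{example}

For pair groupoids, such examples exist on every configuration manifold.

\begin{proposition}\label{prop:pair}
For every connected manifold $Q$ of positive dimension, there is a system
$(Q\times Q,N,L)$ such that $\F^-L$ is a diffeomorphism and $\F^+L$ is not
onto.
\end{proposition}

\begin{proof}
If $Q$ is not compact, repeat the construction of $\phi$ in
Theorem~\ref{thm:excision}, with a proper ray in $Q$ and with flows of
arbitrary compactly supported vector fields. This gives an open embedding
$f\colon Q\to Q$ which is not onto. Let $N$ be its graph, and let $L=0$.
Then $\Sigma_L$ is the conormal bundle of $N$, the map $\F^-L$ is a
diffeomorphism, and the image of $\F^+L$ is $T^*f(Q)$.

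If $Q$ is compact, choose a Riemannian metric which is Euclidean on a
chart $\{|q|<4\}$, and use it to identify vectors with covectors. Let
$0<r<1$ be less than the injectivity radius. Choose a smooth nondecreasing
function $\theta$ on $[0,\infty)$ which vanishes only at $0$ and equals
$1$ on $[\frac12,\infty)$. Define a smooth homeomorphism $\chi$ of $Q$ by
$\chi(q)=\theta(|q|^2)q$ in the chart, and by the identity elsewhere. In
the chart, $D\chi$ is symmetric, vanishes at $0$, and is positive definite
at all other points. Let $\kappa$ be a smooth function with compact
support in $\{|q|<1\}$, equal to $1$ near $0$. For $\eta>0$, put
\begin{gather*}
  N=\{(q_0,q_1)\mid d(q_0,\chi(q_1))<r\},\\
  L(q_0,q_1)=-\sqrt{r^2-d(q_0,\chi(q_1))^2}
    -\eta\,\kappa(q_1)\langle q_0,q_1\rangle .
\end{gather*}
The last term makes sense on $N$, since $|q_1|<1$ forces $|q_0|<2$. With
$\Psi(u)=u/\sqrt{r^2-|u|^2}$, we have
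\begin{equation*}
  \F^-L(q_0,q_1)=\Psi\bigl(\exp_{q_0}^{-1}\chi(q_1)\bigr)
    +\eta\,\kappa(q_1)q_1 .
\end{equation*}

Fix $q_0$, and regard this as a function of $q_1$. The first term is a
homeomorphism onto $T^*_{q_0}Q$ and the second is bounded, so the sum is
proper. It is a local diffeomorphism outside the support of $\kappa$. For
$|q_1|<1$, its derivative is $A\,D\chi+\eta D(\kappa q_1)$, where
$A=D\Psi$ is symmetric and $A\ge r^{-1}I$. On a ball about $0$ where
$\kappa=1$, this equals $A\,D\chi+\eta I$, which is invertible because
$A\,D\chi$ is similar to $A^{1/2}D\chi A^{1/2}\ge0$. Outside that ball,
$(A\,D\chi)^{-1}$ is bounded uniformly in $q_0$ and $q_1$, so the
derivative is invertible once $\eta$ is small. A proper local
diffeomorphism from a connected manifold to a vector space is a
diffeomorphism. Hence $\F^-L$ is a diffeomorphism on each fiber, and
therefore a diffeomorphism.

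On the other hand, $D\chi(0)=0$ gives $\F^+L(q_0,0)=-\eta q_0$, where
$|q_0|<r$. So the image of $\F^+L$ meets $T^*_0Q$ in a bounded set.
\end{proof}

\subsection{A complete Poisson manifold with an unbounded leaf}
Completeness is sometimes said to be equivalent to relative compactness of
all the leaves (see, for example, the remark after Definition 2.12 in
\cite{STV}). That condition is sufficient, but it is not necessary, and it
cannot replace (b) in Theorem~\ref{thm:main}. Consider the open comb
\begin{equation*}
  S=\bigl((0,1)\times(-1,0)\bigr)\cup\bigcup_{n\ge1}
  \Bigl(\frac1{2n+1},\frac1{2n}\Bigr)\times(-1,n)\ \subset\ \R^2 .
\end{equation*}
Let $u\ge0$ be a smooth function which is positive exactly on $S$. The
leaves of $u\,\partial_x\wedge\partial_y$ are the unbounded set $S$ and
the points outside it. Along an escaping ray in $S$, we would have
$y\to+\infty$. The ray would then eventually stay in a single tooth, which
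is bounded. Hence this Poisson manifold is complete. Like every Poisson
surface, it is integrable \cite{CrFe}, and by Theorem~\ref{thm:main} its
source-simply connected symplectic groupoid is globally reversible.

\section{Conclusion}
\label{sec:conclusion}

\subsection{Summary of results}
The local theorem of \cite{MMS} comes from an identity between two
Jacobians. Its global form fails whenever a leaf of the base contains an
escaping ray, or equivalently, whenever some Hamiltonian vector field is
incomplete. We have shown that this is the only obstruction in three
settings: source-simply connected groupoids, source-connected cotangent
groupoids, and sections homotopic to the identity in any symplectic
groupoid.

\subsection{Future directions}
Two questions remain open. The first is whether \emph{every}
source-connected symplectic groupoid over a complete base is globally
reversible. By Proposition~\ref{prop:count}, the flow map of a Lagrangian
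section is then a covering on each leaf, so only injectivity is in doubt.
By Theorem~\ref{thm:compact}, a counterexample with compact connected base
would have to be non-unimodular, and every leaf would have exponential
growth and infinite $K_S$. A positive answer must use the symplectic
structure, as the map $z\mapsto z^2$ and the pair groupoid of the circle
show.

The second is whether the classification in Theorem~\ref{thm:cotangent}
changes if one admits only submanifolds of the form $\Sigma_L$.
Proposition~\ref{prop:pair} shows that it does not change for pair
groupoids.

\appendix

\section{Hamiltonian bisections}
\label{app}

The facts below are standard (compare \cite{CDW,CFM}). We prove them in
the form, with control of supports, in which they were used.

\begin{lemma}\label{lem:transitive}
Let $U$ be an open subset of a Poisson manifold. If $x$ and $y$ are joined
by a path in a leaf $S$, and the path lies in $U$, then some finite
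composition of time-one flows of Hamiltonians in $C_c^\infty(U)$ takes $x$
to $y$.
\end{lemma}

\begin{proof}
These compositions form a group acting on $S\cap U$. The vector fields
$X_f$, for $f\in C_c^\infty(U)$, span the tangent spaces of $S\cap U$, so
the orbits are open in $S\cap U$. A path therefore stays in one orbit.
\end{proof}

Now let $\Gamma\toto P$ be a symplectic groupoid. For
$f\in C_c^\infty(P)$, the vector field $X_{f\circ\beta}$ is complete by
(S2). Its integral curves are unique even if $\Gamma$ is not Hausdorff,
since they lie in source fibers. Write $\Phi^f$ for its time-one flow, and
put $\tau^f=\Phi^f\circ\epsilon$.

\begin{lemma}\label{lem:ham}
These sections have the following properties.
\begin{enumerate}
\item If $f_1,\dots,f_m\in C_c^\infty(U)$, then
  $\tau^{f_1}\cdots\tau^{f_m}$ is a Lagrangian bisection. Its flow map
  applies the time-one flows of $X_{f_1},\dots,X_{f_m}$ in succession. It
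  is homotopic to $\epsilon$ through sections that equal $\epsilon$
  outside $U$.
\item If $\Gamma$ is source-connected and $g\in\Gamma$, then there are
  $f_1,\dots,f_m\in C_c^\infty(P)$ such that the map
  \begin{equation*}
    E\colon P\times\R^m\to\Gamma,\qquad
    E(x,t)=\bigl(\tau^{t_1f_1}\cdots\tau^{t_mf_m}\bigr)(x),
  \end{equation*}
  takes the value $g$ at a point where it is a submersion.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Phi^f$ preserves $\omega$ and $\alpha$, and it projects under
$\beta$ to the time-one flow of $X_f$. Thus $\tau^f$ is a Lagrangian
bisection with this flow map, and it equals $\epsilon$ outside the support
of $f$. Part (1) now follows from \eqref{eqn:product}, with the homotopy
$s\mapsto\tau^{sf_1}\cdots\tau^{sf_m}$.

For (2), left-invariance gives $\Phi^f(h)=h\,\tau^f(\beta(h))$, and so
\begin{equation*}
  E(x,t)=\Phi^{t_mf_m}\circ\dots\circ\Phi^{t_1f_1}\bigl(\epsilon(x)\bigr).
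\end{equation*}
By (S2), the group generated by the maps $\Phi^f$ has open orbits in each
source fiber. It therefore acts transitively on each source fiber, and
$g=E(\alpha(g),t)$ for suitable functions and times. Now append $d$ more
functions whose differentials form a basis at $\beta(g)$, and set their
times equal to $0$. At this point, the derivatives of $E$ in the new
variables span $\ker T_g\alpha$. Since $\alpha(E(x,t))=x$, the map $E$ is
a submersion there.
\end{proof}

\end{document}
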